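\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\xrightarrow[n]{(d)}}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1.} }
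\newcommand{\fin}{~$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\begin{center}
{\LARGE\bf Compact convex sets of $\R^d$\\[2mm] and their empirical polytopes}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Marckert and Renault proved that the polygonal curve built from $n$ random
tangent directions of a planar convex set converges to its boundary at speed
$\sqrt n$, with Gaussian fluctuations. We determine what becomes of this
theorem in dimension $d\geq3$, where the curve is replaced by the polytope
solving Minkowski's problem for $n$ random normals. For every convex body, the
Hausdorff error is at most $n^{-1/(d-1)}$ up to a logarithmic factor, and no
estimator has a better exponent. For a smooth and positively curved body, the
speed is $\sqrt n$ if and only if $d\leq4$, and the support function then
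satisfies a central limit theorem for the uniform norm. For such a body and
$d\geq5$, the error is $n^{-2/(d-1)}$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

A convex body is determined, up to translation, by the distribution of its
normals. This is Minkowski's theorem, for which we refer to Schneider
\cite{Sch} and to Cheng \& Yau \cite{CY}. It raises a statistical question: if
the distribution is replaced by a sample of size $n$, how far is the resulting
polytope from the body? In the plane the answer is due to Marckert \& Renault
\cite[Theorem 2.8]{MR}: the error has order $n^{-1/2}$ and the fluctuations are
Gaussian. There the polygon is obtained by sorting the sample and adding unit
vectors, so that it depends linearly on the empirical measure.

In dimension $d\geq3$ one has to solve a Monge--Amp\`ere equation with atomic
data instead. Abdallah \& M\'erigot \cite{AM}, building on a stability estimate
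of Diskant and of Hug \& Schneider \cite{HS}, bounded the error by
$n^{-2/(d(d+3))}$, which is $n^{-1/9}$ in $\R^3$. Recently B\"or\"oczky,
Machado \& Ramos \cite{BMR} proved that the body is a H\"older function of the
measure with the optimal exponent $1/(d-1)$, measures being tested against
support functions. The sampling error for this distance is in general at least
$n^{-1/2}$, so this route cannot go beyond $n^{-1/(2(d-1))}$. It gives no limit
law either.

Related questions arise in optimal transport. The linearisation of the
Monge--Amp\`ere equation with random data was proposed by Caracciolo et al.\
\cite{CLPS}, and justified by Ambrosio, Stra \& Trevisan \cite{AST} and by
Goldman, Huesmann \& Otto \cite{GHO} (see Jin et al.\ \cite{JLTT} for periodic
data). The work closest to our second theorem is that of Gonz\'alez-Sanz,
Mordant \& Sheng \cite{GMS}. For empirical Brenier potentials with a smooth and
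strongly convex limit, they find the analogous exponents and critical
dimension. Their rates are in $L^1$, and their central limit theorem is in
$L^q$ for some $q<2$. The Hausdorff distance requires the uniform norm.

\medskip
The results of this article are the following.

\medskip
\noindent\textbullet~~For an arbitrary convex body, the empirical polytope is at
distance at most $n^{-1/(d-1)}$ from it, up to a logarithmic factor, and this
exponent is optimal among all estimators (Theorem \ref{thm:speed}). In
particular the planar exponent $1/2$ is valid for all bodies of $\R^3$, but not
for all bodies of $\R^4$.

\medskip
\noindent\textbullet~~This comes from a deterministic fact. Minkowski's
correspondence is Lipschitz up to a logarithm when perturbations are measured
by displacements along the boundary of the body (Theorem \ref{thm:stab}). No
regularity is assumed.

\medskip
\noindent\textbullet~~For a smooth body of $\R^3$ or $\R^4$, the support
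function of the empirical polytope has Gaussian fluctuations of order
$n^{-1/2}$ in the space of continuous functions. This gives the limit law of
the Hausdorff distance. From dimension $5$ on the speed $\sqrt n$ is lost, and
the exponent is $2/(d-1)$ (Theorem \ref{thm:clt} and Corollary \ref{cor:clt}).

\medskip
The exponents of $n$ are all optimal. We do not determine the exact logarithmic
factors in the Hausdorff error for arbitrary bodies, nor for smooth bodies when
$d\geq5$.

\medskip
\noindent\textbf{Notations.}~Throughout, $d\geq3$ and $m=d-1$. A ``CCS'' is a
compact convex subset of $\R^d$ with non-empty interior, and $|K|$ is its
volume. We write $B(x,s)$ for closed balls, $B=B(0,1)$, $\Sp=\partial B$, and
$\sigma$ for the area measure on $\Sp$. The symbols $D$, $\nabla$ and
$\partial$ applied to a function stand for the Euclidean derivative, the
covariant derivative on $\Sp$ and the subdifferential. The Hausdorff distance
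is $d_H$, and $\delta(K,L)=\min_x d_H(K,L+x)$. The positive constants $c,C$ may
change from line to line.

\section{Convergence of empirical polytopes}

We first collect the facts from convex geometry that will be used, and define
the empirical polytope. The two main theorems are stated in Sections
\ref{sec:speed} and \ref{sec:gauss}.

\subsection{CCS and measures on the sphere}

The facts given here without reference are in \cite{Sch}. The support function
of a CCS $K$ is $h_K(v)=\max_{x\in K}\ps xv$, and
$d_H(K,L)=\max_\Sp|h_K-h_L|$. The Steiner point of $K$ is $0$ when
$\int h_K(v)v\,d\sigma(v)=0$; exactly one translate of $K$ has this property.
The \textit{surface area measure} $S_K$ is the image of the area measure of
$\partial K$ by the outer unit normal. By Minkowski's theorem, $K\mapsto S_K$
is a bijection from CCS modulo translations onto the finite measures on $\Sp$
which are centred and not carried by a hyperplane. It is a homeomorphism for
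$\delta$ and the weak topology (see also \cite[Theorem 3.1]{AM}).

When $0$ is interior to $K$, let $p_K(x)=\inf\{t>0:x\in tK\}$. For almost every
$u\in\Sp$ there is a unique outer unit normal $n_K(u)$ at $u/p_K(u)$. We have
$Dp_K(u)=n_K(u)/h_K(n_K(u))$ and, for any Borel $\psi\geq0$,
\begin{equation}\label{eq:cone}
\int_{\partial K}\psi\Big(\frac y{|y|}\Big)\,
h_K\Big(n_K\Big(\frac y{|y|}\Big)\Big)\,d\mathcal H^m(y)
=\int_\Sp\psi\,p_K^{-d}\,d\sigma .
\end{equation}
For $\psi=1$ both sides are equal to $d|K|=\int h_K\,dS_K$.

Let $d_1(K,L)=|K\setminus L|+|L\setminus K|$. The quantitative isoperimetric
inequality of Figalli, Maggi \& Pratelli \cite[Theorem 1.1]{FMP} states that,
for $t=(|L|/|K|)^{1/d}$,
\begin{equation}\label{eq:FMP}
\min_x\Big(\frac{d_1(L,x+tK)}{|L|}\Big)^2\leq
C(d)\Big(\frac{\int h_K\,dS_L}{d\,|K|^{1/d}|L|^{m/d}}-1\Big).
\end{equation}

For $R\geq1$, let $\Conv(R)$ be the set of CCS $K$ with surface area $1$ such
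that $R^{-1}B\subset K\subset RB$. It is compact, and every CCS with surface
area $1$ has a translate in some $\Conv(R)$.

\subsection{The empirical polytope and its speed of convergence}
\label{sec:speed}

Let $K\in\Conv(R)$ and $\mu=S_K$. Let $X,X_1,X_2,\dots$ be i.i.d.\ with law
$\mu$, and $\mu_n=\frac1n\sum_{i\leq n}\delta_{X_i}$. In general $\mu_n$ is not
centred, so we adjust its weights:
\[
\Sigma_n=\frac1n\sum_{i=1}^nX_iX_i^{T},\qquad
a_n=\Sigma_n^{-1}\Big(\frac1n\sum_{i=1}^nX_i\Big),\qquad
\nu_n=\frac1n\sum_{i=1}^n\big(1-\ps{a_n}{X_i}\big)\delta_{X_i}.
\]
If $\Sigma_n$ is invertible and $|a_n|<1$, then $\nu_n$ is positive, centred
and not carried by a hyperplane. The \textit{empirical polytope} $K_n$ is then
the CCS with Steiner point $0$ such that $S_{K_n}=\nu_n$. Its facet normals are
the $X_i$. In the remaining case, which is very unlikely, we set $K_n=B$. Put
\[
\ell_n=\Big(\frac{\log n}n\Big)^{1/m},\qquad
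(r_n,\ell_n')=\begin{cases}
\big(n^{-1/2}(\log n)^{3/4},\ n^{-1/2}\log n\big)&\text{if }d=3,\\
(\ell_n,\ell_n)&\text{if }d\geq4.\end{cases}
\]

\begin{theo}\label{thm:speed}
1) For any $\beta>1$ there is $C=C(d,R,\beta)$ such that, for all
$K\in\Conv(R)$ and $n\geq2$,
\[\PP\big(\delta(K_n,K)>C\,r_n\log n\big)\leq Cn^{-\beta}.\]
2) There are $R$ and $c$, depending only on $d$, such that any estimator
$\widehat K_n$ based on $X_1,\dots,X_n$ satisfies
\[\sup_{K\in\Conv(R)}\PP\big(\delta(\widehat K_n,K)\geq c\,n^{-1/(d-1)}\big)\geq1/4 .\]
3) Let $1<q\leq2$, and let $K$ be the ball of the $\ell^q$ norm with surface
area $1$. For some $c>0$,
$\liminf_n\PP\big(\delta(K_n,K)\geq c\,n^{-q/(d-1)}\big)>0$.
\end{theo}

By 3), no exponent larger than $1/(d-1)$ holds for all CCS, even if the
constant is allowed to depend on $K$ in an arbitrary way. The proof is given in
Section \ref{sec:proofspeed}.

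\subsection{Gaussian fluctuations}\label{sec:gauss}

For $\varphi\in C^\infty(\Sp)$ let $Q\varphi=\nabla^2\varphi+\varphi I$. The
cofactor tensor $\cof(Q\varphi)$ is divergence free, and
$S_L=\det(Qh_L)\,\sigma$ whenever $h_L\in C^\infty(\Sp)$. We call $K$
\textit{smooth} if $h=h_K$ belongs to $C^\infty(\Sp)$ and $Qh$ is positive
definite. Equivalently, $\mu$ has a positive $C^\infty$ density \cite{CY}. The
linearised operator
\[
\LL\varphi=\tr\big(\cof(Qh)\,Q\varphi\big)
=\dive\big(\cof(Qh)\nabla\varphi\big)+\varphi\tr\cof(Qh)
\]
is then elliptic and self-adjoint. By a classical result going back to Hilbert,
its kernel consists of the linear functions (see \cite{CY}). Let $\Pi$ be the
orthogonal projection of $L^2(\sigma)$ onto them. The inverse of $\LL$ on their
orthogonal complement, extended by $0$, is a pseudodifferential operator of
order $-2$. Hence (see \cite[Chapter 7]{Tay}) its kernel $G$, which is
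symmetric, is smooth off the diagonal and satisfies
\begin{equation}\label{eq:green}
|\nabla_x^i\nabla_y^jG(x,y)|\leq
\begin{cases}C_{ij}\,|x-y|^{2-m-i-j}&\text{if }m+i+j>2,\\
C\log(4/|x-y|)&\text{if }m=2,\ i=j=0.\end{cases}
\end{equation}
For $d\leq4$, $G(x,\cdot)$ is thus in $L^2(\mu)$. Subtracting its projection on
the affine functions, we set
\begin{equation}\label{eq:Gamma}
\Gamma_x(y)=G(x,y)-\E\big(G(x,X)\big)-\big\langle\Sigma^{-1}\E\big(G(x,X)X\big),y\big\rangle,
\qquad\Sigma=\E(XX^T).
\end{equation}
This function is not zero, since $G(x,\cdot)$ is not smooth at $x$. Finally, for
a CCS $L$, let
\[\Lambda(L)=\max\{|x-Dh(v)|:\ v\in\Sp,\ x\in\partial h_L(v)\}\]
be the largest distance between a point of $\partial L$ and a point of
$\partial K$ having a common outer normal. It is the Lipschitz constant of
$h_L-h$ on $\R^d$.

\begin{theo}\label{thm:clt}
Let $K$ be a smooth CCS with surface area $1$ and Steiner point $0$.\\
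1) If $d\in\{3,4\}$, then
\[\sqrt n\,(h_{K_n}-h_K)\dd\mathsf G\qquad\text{in }(C(\Sp),\|\cdot\|_\infty),\]
where $\mathsf G$ is the continuous centred Gaussian field with covariance
$\E(\Gamma_x(X)\Gamma_{x'}(X))$. In particular
$\sqrt n\,d_H(K_n,K)\dd\max_\Sp|\mathsf G|$.\\
2) If $d\geq5$, then with probability tending to $1$,
\[c\,\ell_n^2\leq\delta(K_n,K)\leq d_H(K_n,K)\leq C\,\ell_n^2\log n .\]
3) For any $d\geq3$, with probability tending to $1$,
$c\,\ell_n\leq\Lambda(K_n)\leq C\,\ell_n'$.\\
The constants depend only on $K$.
\end{theo}

Since $\sqrt n\,\ell_n^2\to\infty$ for $d\geq5$, we obtain:

\begin{cor}\label{cor:clt}
For a smooth CCS, the sequence $\sqrt n\,\delta(K_n,K)$ is tight if and only if
$d\leq4$.
\end{cor}

\begin{exm}
Let $K=aB$ with $a^m\sigma(\Sp)=1$. On spherical harmonics of degree $k$, $\LL$
is the multiplication by $-a^{m-1}(k-1)(k+m)$. If $(Y_{k,l})$ is a basis of
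harmonics, orthonormal in $L^2(\mu)$, and the $N_{k,l}$ are independent
standard Gaussian variables, then $\mathsf G$ is distributed as
\[a\sum_{k\geq2}\sum_l\frac{N_{k,l}}{(k-1)(k+d-1)}\,Y_{k,l}.\]
Its variance is comparable to $\sum_kk^{d-6}$, which is finite exactly for
$d\leq4$.
\end{exm}

\begin{rem}
The process studied in \cite{MR} compares points with the same normal, so its
maximum corresponds to $\Lambda$. That maximum is identified there with $d_H$,
but the two quantities differ in general: for a regular $n$-gon inscribed in a
circle they have orders $n^{-1}$ and $n^{-2}$. For $d\geq3$ the distinction is
essential. By 3), $\sqrt n\,\Lambda(K_n)$ is never tight, and for $d\geq4$ the
exact order of $\Lambda(K_n)$ is $(\log n/n)^{1/(d-1)}$.
\end{rem}

The deterministic part of the proof of Theorem \ref{thm:clt} occupies Section
\ref{sec:lin}, and the probabilistic part is in the appendix.

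\section{Stability of the correspondence}\label{sec:stab}

A sample of normals comes from a sample of points of $\partial K$. These points
are not observed, but they are evenly spread, and we show that this alone
forces $K_n$ to be close to $K$. In this section the constants depend only on
$d$ and $R$, and on $\beta$ or $q$ where these appear.

\subsection{Measures matched to a CCS}

\begin{defi}\label{def:match}
Let $K\in\Conv(R)$. A centred measure $\nu$ on $\Sp$ is \emph{$r$-matched} to
$K$ if there are random variables $Y,Y',V$ such that $Y$ is uniform on
$\partial K$, $Y'\in\partial K$, $|Y-Y'|\leq r$, $V$ is an outer unit normal of
$K$ at $Y'$, and the law $\PP_V$ of $V$ satisfies
$(1-r)\PP_V\leq\nu\leq(1+r)\PP_V$.
\end{defi}

\begin{theo}\label{thm:stab}
There are $r_0$ and $C$ such that, if $0<r\leq r_0$ and $\nu$ is $r$-matched to
$K\in\Conv(R)$, then $\nu=S_L$ for a CCS $L$, and
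\[\delta(K,L)\leq C\,r\log(1/r).\]
\end{theo}

The proof compares the level sets of $p_L/p_K$ with those of $h_K/h_L$. The
duality between these two functions is the one behind Oliker's transport
formulation of Alexandrov's problem \cite{Oli}, and the iteration on level sets
is of De Giorgi--Stampacchia type. Inequality \eqref{eq:FMP} was already applied
to Minkowski's problem in \cite{BMR}.

The following lemma replaces regularity. Let $\omega_s(x)$ be the diameter of
$\bigcup_{z\in B(x,s)}\partial p_K(z)$. Since $p_K$ is $R$-Lipschitz,
$\omega_s\leq2R$.

\begin{lem}\label{lem:trace}
For any $s>0$ and any Lipschitz function $\varphi\geq0$ on $\Sp$,
\[\int\varphi\,\omega_s\,d\sigma\leq Cs\int(\varphi+|\nabla\varphi|)\,d\sigma .\]
In particular $\int\omega_s\,d\sigma\leq Cs$.
\end{lem}

\Proof Write $p=p_K$. Fix $x$, and subtract from $p$ a supporting affine
function at $x$ to get a convex function $\tilde p\geq0$. Its subgradients on
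$B(x,s)$ are bounded by $s^{-1}\max_{B(x,2s)}\tilde p$. By Jensen's inequality
this maximum is at most $2^d$ times the mean of $\tilde p$ on $B(x,4s)$. Hence
\[\omega_s(x)\leq Cs^{-d-1}\int_{B(0,4s)}\big(p(x+z)+p(x-z)-2p(x)\big)\,dz .\]
If $\Psi\geq0$ is Lipschitz with compact support in $\R^d$, then
\[
\int\Psi(x)\big(p(x+z)+p(x-z)-2p(x)\big)dx
=\int\big(\Psi(x)-\Psi(x+z)\big)\big(p(x+z)-p(x)\big)dx,
\]
which is at most $R|z|^2\int|D\Psi|$. Thus
$\int\Psi\,\omega_{2s}\,dx\leq Cs\int|D\Psi|\,dx$. Take
$\Psi(x)=\chi(|x|)\varphi(x/|x|)$, where $\chi\geq0$ is a fixed smooth function
equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. The result follows because,
by homogeneity, $\omega_s(u)=\omega_{ts}(tu)\leq\omega_{2s}(tu)$ for
$t\in[1,2]$.\fin

\subsection{Proof of Theorem \ref{thm:stab}}

Let $U=Y/|Y|$, $X=n_K(U)$, $\omega=\omega_{Rr}$ and $\rho=p_K^{-d}\sigma$. Then
$X$ has law $S_K$, and by \eqref{eq:cone}
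\begin{equation}\label{eq:U}
\E\big(\psi(U)h_K(X)\big)=\int\psi\,d\rho .
\end{equation}
Both $\rho$ and the law of $U$ lie between $c\sigma$ and $C\sigma$. The vector
$\xi=V/h_K(V)$ belongs to $\partial p_K(Y')=\partial p_K(Y'/|Y|)$, so
$|\xi-Dp_K(U)|\leq\omega(U)$. As $\xi$ and $Dp_K(U)=X/h_K(X)$ have norm at least
$1/R$,
\begin{equation}\label{eq:theta}
|V-X|\leq R\,\omega(U),\qquad\text{and}\qquad
\theta:=h_K(V)/h_K(X)\ \text{ satisfies }\ |\theta-1|\leq R\,\omega(U).
\end{equation}
By convexity $\ps{Dp_K(Y)}{Y-Y'}\geq0$. Therefore
$\ps\xi Y=1+\ps\xi{Y-Y'}\geq1-r\omega(U)$. If $M$ is a CCS with $0$ in its
interior, then $Y/p_M(Y)\in M$, and so
\begin{equation}\label{eq:loss}
\frac{h_M(V)}{h_K(V)}=h_M(\xi)\geq\big(1-r\omega(U)\big)\frac{p_K(U)}{p_M(U)} .
\end{equation}

By \eqref{eq:theta} and Lemma \ref{lem:trace}, $\E|V-X|\leq Cr$. Hence $\nu$ is
weakly close to $S_K$ when $r$ is small, uniformly in $K$. By compactness of
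$\Conv(R)$ and continuity in Minkowski's theorem, $\nu=S_L$ for $r$ small
enough, and $\delta(K,L)\to0$ uniformly as $r\to0$. We choose a translate of $L$
which minimises $d_1(K,L)$. Then $d_1(K,L)\to0$, and by compactness again
$d_H(K,L)\to0$, uniformly. Set
\[g=\log(p_L/p_K),\qquad g^*=\log(h_K/h_L),\qquad\Delta=\|g\|_\infty=\|g^*\|_\infty .\]
Both norms are equal to the least $\Delta$ such that
$e^{-\Delta}K\subset L\subset e^\Delta K$. We take $r_0$ so small that
$\Delta\leq1$ and $r\omega\leq1/2$. Then $|\nabla g|\leq C$ and
$d_H(K,L)\leq C\Delta$. We have to prove that $\Delta\leq Cr\log(1/r)$, and we
may assume that $\Delta\geq r$.

\subsubsection*{Control of the mean of $|g|$}

We first prove that
\begin{equation}\label{eq:L1}
\int|g|\,d\sigma\leq C\sqrt{r\Delta}.
\end{equation}
Define $a$ and $b$ by $\int h_K\,d\nu=d|K|(1+a)$ and $|L|^{1/d}=(1+b)|K|^{1/d}$.
We have $e^{-\Delta}\leq1+b\leq e^\Delta$, and $|a|\leq Cr$ by \eqref{eq:theta}
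and Lemma \ref{lem:trace}. Let $\lambda=r/\Delta$, $M=(1-\lambda)K+\lambda L$
and $\tau=p_K/p_M-1$. Then $|h_M/h_K-1|\leq Cr$, hence $|\tau|\leq Cr$. Using
Definition \ref{def:match} and \eqref{eq:theta}, then \eqref{eq:loss} and
\eqref{eq:U}, and in both steps $\E(\omega(U))\leq Cr$, we get
\[
\int(h_M-h_K)\,d\nu\geq\E\Big(\Big(\frac{h_M(V)}{h_K(V)}-1\Big)h_K(X)\Big)-Cr^2
\geq\int\tau\,d\rho-Cr^2 .
\]
The left-hand side equals $\lambda d|K|\big((1+b)^d-1-a\big)$. On the other
hand $d|M|=\int(1+\tau)^dd\rho$, and the Brunn--Minkowski inequality gives
\[\int\tau\,d\rho+Cr^2\geq|M|-|K|\geq|K|\big((1+\lambda b)^d-1\big)\geq\lambda d|K|b .\]
It follows that $(1+b)^d-1-a-b\geq-Cr^2/\lambda=-Cr\Delta$. The bracket on the
right of \eqref{eq:FMP} is $\varepsilon=(1+a)(1+b)^{-m}-1\geq0$, and
\[(1+b)^d\varepsilon=ab-\big((1+b)^d-1-a-b\big)\leq Cr\Delta .\]
So $\varepsilon\leq Cr\Delta\leq Cr$, and $|b|\leq Cr$ since
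$(1+b)^m=(1+a)/(1+\varepsilon)$. By \eqref{eq:FMP} and the choice of the
translate, $d_1(K,L)\leq C\sqrt\varepsilon+C|b|\leq C\sqrt{r\Delta}$. Since
$d_1(K,L)=\frac1d\int|1-e^{-dg}|\,d\rho$, this proves \eqref{eq:L1}.

\subsubsection*{A gain proportional to the slope}

For almost every $u\in\Sp$, put $J(u)=g^*(n_L(u))-g(u)$. We claim that there is
$s_*=s_*(R)>0$ such that
\begin{equation}\label{eq:gain}
J\geq0\qquad\text{and}\qquad J\geq\frac s2|\nabla g|-2Rs\,\omega_s
\quad\text{for }0<s\leq s_* .
\end{equation}
Indeed $\exp g^*(n_L(u))=h_K(Dp_L(u))\geq\ps{Dp_L(u)}z/p_K(z)$ for every
$z\neq0$. The choice $z=u$ gives $J\geq0$. If $\nabla g(u)\neq0$, let $e$ be its
direction and take $z=u+se$. The numbers $\alpha_K=\ps{D\log p_K(u)}e$ and
$\alpha_L=\ps{D\log p_L(u)}e$ are bounded, and
$\alpha_L-\alpha_K=|\nabla g(u)|$. Moreover
\[\ps{Dp_L(u)}z=p_L(u)(1+s\alpha_L),\qquad
p_K(z)\leq p_K(u)\big(1+s\alpha_K+Rs\,\omega_s(u)\big).\]
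Thus $J(u)\geq\log(1+s\alpha_L)-\log(1+s\alpha_K+Rs\,\omega_s(u))$. This gives
\eqref{eq:gain} as soon as $s|\alpha_K|$ and $s|\alpha_L|$ are at most $1/2$.

\subsubsection*{Comparison of the level sets}

We now show that, for $f=g$ as well as for $f=-g$, and for every $t\geq0$,
\begin{equation}\label{eq:level}
\int\min\{J,(f-t)_+\}\,d\sigma\leq C\int(\Delta+\omega)(f-t)_+\,d\sigma
+Cr\int_{\{f>t-4Rr\}}\omega\,d\sigma .
\end{equation}
Let $F\geq0$ be continuous on $\R$. Formula \eqref{eq:cone} applied to $L$ reads
\[\int F(g^*)\,e^{-g^*}h_K\,d\nu=\int F(g+J)\,e^{-dg}\,d\rho .\]
Since $|g|,|g^*|$ and $r$ are at most $\Delta$, there is a number $\gamma>0$ with
$|\gamma-1|\leq C\Delta$ such that
\begin{equation}\label{eq:balance}
\int F(g+J)\,d\rho=\E\big(\gamma\theta\,F(g^*(V))\,h_K(X)\big).
\end{equation}
Here $|\gamma\theta-1|\leq C(\Delta+\omega(U))\leq C$. By \eqref{eq:loss},
$g^*(V)\leq g(U)+2r\omega(U)$, and $2r\omega\leq4Rr$.

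For $f=g$, take $F(z)=(z-t)_+$. Then
\[F(g+J)\geq F(g)+J\1_{g>t},\qquad
F(g^*(V))\leq F(g(U))+2r\omega(U)\1_{g(U)>t-4Rr}.\]
For $f=-g$, take $F(z)=(-z-t)_+$. Then
\[F(g+J)=F(g)-\min\{J,F(g)\},\qquad
F(g^*(V))\geq F(g(U))-2r\omega(U)\1_{-g(U)>t}.\]
In each case, insert the two relations in \eqref{eq:balance} and use
\eqref{eq:U}. The term $\int F(g)\,d\rho$ cancels, and \eqref{eq:level} follows.

\subsubsection*{Iteration}

Choose $f\in\{g,-g\}$ with $\max f=\Delta$, and set
\[A(t)=\sigma(f>t),\qquad I(t)=\int_{\{f>t\}}|\nabla f|\,d\sigma .\]
Let $N$ be a constant larger than $4$, $R$ and the bound on $|\nabla g|$. Until
it is fixed, the constants $C$ do not depend on it. Let $Rr\leq s\leq s_*$, and
apply \eqref{eq:level} at the level $t+2Ns$. By \eqref{eq:gain}, the integrand on
the left is non-negative, and is at least $\frac s2|\nabla f|-2Rs\,\omega_s$ on
$\{f>t+3Ns\}$. Since $\omega\leq\omega_s$ and $4Rr\leq Ns$,
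\begin{equation}\label{eq:star}
s\,I(t+3Ns)\leq C\int(\Delta+\omega)(f-t)_+\,d\sigma
+Cs\int_{\{f>t+Ns\}}\omega_s\,d\sigma .
\end{equation}
Assume that $A(t)\leq\sigma(\Sp)/2$. The $L^1$ Sobolev inequality on $\Sp$,
H\"older's inequality and Lemma \ref{lem:trace} give, for all $s'>0$,
\begin{equation}\label{eq:sob}
\int(f-t)_+\,d\sigma\leq CA(t)^{1/m}I(t),\qquad
\int(f-t)_+\,\omega_{s'}\,d\sigma\leq Cs'I(t).
\end{equation}
As $\1_{f>t+Ns}\leq(f-t)_+/(Ns)$, the right-hand side of \eqref{eq:star} is at
most $C\big(\Delta A(t)^{1/m}+r+s/N\big)I(t)$. We can therefore fix $N=N(d,R)$
so that
\begin{equation}\label{eq:half}
I(t+3Ns)\leq\tfrac12I(t)\qquad\text{if }\ s=N\big(r+\Delta A(t)^{1/m}\big)\leq s_*
\ \text{ and }\ A(t)\leq\sigma(\Sp)/2 .
\end{equation}

Let $\kappa=(r/\Delta)^{1/4}$. We may assume that $\kappa$ is smaller than any
given constant depending on $d$ and $R$, since otherwise $\Delta\leq Cr$. Use
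\eqref{eq:star} with $t=0$ and $s=R\kappa\Delta\in[Rr,s_*]$. By \eqref{eq:L1}
and Lemma \ref{lem:trace}, its right-hand side is at most $C\kappa^2\Delta^2$.
For $t_0=3NR\kappa\Delta$, this and Markov's inequality applied to \eqref{eq:L1}
give
\[I(t_0)\leq C\kappa\Delta,\qquad A(t_0)\leq C\kappa .\]
Define $s_k=N(r+\Delta A(t_k)^{1/m})$ and $t_{k+1}=t_k+3Ns_k$. Since
$r\leq\kappa^4$ and $A$ is non-increasing, \eqref{eq:half} applies at every step,
and $I(t_k)\leq C2^{-k}\kappa\Delta$. By \eqref{eq:sob},
\[A(t_{k+1})\leq\frac{CA(t_k)^{1/m}I(t_k)}{s_k}\leq\frac{CI(t_k)}\Delta\leq C2^{-k}\kappa .\]
Summing the steps, we find
$t_k\leq C\kappa^{1/m}\Delta+Ckr\leq\Delta/4+Ckr$.

Finally $f$ is $C$-Lipschitz and reaches the value $\Delta$, so
$A(\Delta/2)\geq c\Delta^m\geq cr^m$. For some $k\leq C\log(1/r)$ we thus have
$A(t_k)<A(\Delta/2)$, and so $t_k>\Delta/2$. Hence
$\Delta\leq Cr\log(1/r)$.\fin

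\subsection{Application to random normals}\label{sec:proofspeed}

\begin{lem}\label{lem:match}
Let $K\in\Conv(R)$ and $\beta>1$. With probability at least $1-Cn^{-\beta}$,
$\Sigma_n$ is invertible, $|a_n|\leq C\sqrt{\log n/n}$, $S_{K_n}=\nu_n$, and
$\nu_n$ is $Cr_n$-matched to $K$.
\end{lem}

\Proof We may assume $n$ large. For $e\in\Sp$, $\E|\ps Xe|$ is twice the area of
the projection of $K$ on $e^\perp$. Hence $\E(XX^T)\geq cI$. As $\E(X)=0$,
Hoeffding's inequality gives the first three assertions.

For the last one we use Garc\'ia Trillos, Gerlach, Hein \& Slep\v cev
\cite[Theorem 2]{GGHS}. It states that if a law on $\Sp$ has a density between
$1/\alpha$ and $\alpha$, then with probability at least $1-Cn^{-\beta}$ it is
sent onto the empirical measure of an $n$-sample by a map which moves no point
by more than $C(d,\alpha,\beta)r_n$. Realise the $X_i$ as the normals at
independent uniform points $Y_i$ of $\partial K$. By \eqref{eq:cone} the theorem
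applies to the $Y_i/|Y_i|$, with $\alpha=R^{d+1}$. Since $u\mapsto u/p_K(u)$ is
$C$-Lipschitz, we obtain, for the given sample, a uniform point $Y$ and a
uniform index $i$ with $|Y-Y_i|\leq Cr_n$. Take $Y'=Y_i$ and $V=X_i$, and note
that $|a_n|\leq Cr_n$.\fin

\begin{lem}\label{lem:empty}
Let $K\in\Conv(R)$ and $z\in\R^d$. If all the facet normals $y$ of a polytope
$P$ satisfy $\ps zy\leq h_K(y)$, then $\delta(P,K)\geq\dist(z,K)/(1+R|z|)$.
\end{lem}

\Proof Translate $P$ so that $d_H(P,K)=\delta(P,K)=\varepsilon$. The claim is
clear if $R\varepsilon\geq1$. Otherwise
$h_P(y)\geq(1-R\varepsilon)h_K(y)\geq\ps{(1-R\varepsilon)z}y$ for each facet
normal $y$. So $(1-R\varepsilon)z\in P$, and
$\dist(z,K)\leq\varepsilon+R\varepsilon|z|$.\fin

\Proofof{Theorem \ref{thm:speed} 1)} Combine Lemma \ref{lem:match} and Theorem
\ref{thm:stab}.\fin

\Proofof{Theorem \ref{thm:speed} 2)} We use Le Cam's two-point method. Let
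$K^0$ be the centred cube with surface area $1$. For small $t$, cut off one
corner at depth $t$, orthogonally to the diagonal, and restore the surface area
by a dilation of ratio $1+O(t^m)$. Call the result $K^t$. Both CCS are in
$\Conv(R)$ for some $R=R(d)$. Their widths along the diagonal differ by
$t+O(t^m)$, so $\delta(K^0,K^t)\geq t/4$. Their surface area measures are at
total variation distance $O(t^m)$. For $t=c\,n^{-1/m}$ with $c$ small, the two
laws of the sample are therefore at distance at most $1/2$. The events
$\{\delta(\widehat K_n,K^0)<t/8\}$ and $\{\delta(\widehat K_n,K^t)<t/8\}$ are
disjoint, so one of them has probability at most $3/4$ under the corresponding
law.\fin

\Proofof{Theorem \ref{thm:speed} 3)} Up to a fixed dilation,
$K=\{\sum|x_i|^q\leq1\}$. Let $z=(1+t)e_d$. The normal $y$ at $x\in\partial K$
satisfies $\ps zy>h_K(y)$ only if $x_d>0$ and $(1+t)x_d^{q-1}>1$. This implies
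$|x-e_d|\leq Ct^{1/q}$, so these normals have $\mu$-measure at most $Ct^{m/q}$.
For $t=n^{-q/m}$ the sample avoids them with probability at least $(1-C/n)^n$.
Lemmas \ref{lem:match} and \ref{lem:empty} conclude the proof.\fin

\section{Linearisation around a smooth CCS}\label{sec:lin}

From now on $K$ is as in Theorem \ref{thm:clt}, $h=h_K$, and the constants
depend on $K$. For a CCS $L$ with Steiner point $0$, we write $w=h_L-h$ and
$\Lambda=\Lambda(L)$. In Section \ref{sec:rem} we show that $w$ is a linear
function of $S_L-\mu$, up to an error of order $\Lambda^2\log(1/\Lambda)$. In
Section \ref{sec:blow} we bound $\Lambda$.

\subsection{The quadratic remainder}\label{sec:rem}

\begin{lem}\label{lem:rem}
If $s\in(0,1]$ and $\Lambda\leq s$, then for every $\varphi\in C^\infty(\Sp)$,
\[\Big|\int\varphi\,d(S_L-\mu)-\int w\,\LL\varphi\,d\sigma\Big|
\leq C\Lambda^2\int\sup_{\Sp\cap B(y,s)}|Q\varphi|\;d\sigma(y).\]
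\end{lem}

\Proof Averaging $h_L$ over rotations against smooth densities concentrated near
the identity gives CCS $L_j\to L$ with $C^\infty$ support functions and
$\limsup\Lambda(L_j)\leq\Lambda$. It is thus enough to treat the case where
$h_L\in C^\infty(\Sp)$ and $\Lambda\leq2s$.

Let $h_t=h+tw$ and $H(t)=\int\varphi\det(Qh_t)\,d\sigma$ for $t\in[0,1]$. Since
$\cof(Qh_t)$ is divergence free,
\[H'(t)=\int\varphi\tr\big(\cof(Qh_t)Qw\big)d\sigma
=\int w\tr\big(\cof(Qh_t)Q\varphi\big)d\sigma .\]
The quantity to be bounded is $|H(1)-H(0)-H'(0)|\leq\max|H''|$. Let $T_t$ be the
derivative at $\tau=0$ of $\cof Q(h_t+\tau\varphi)$. It is divergence free too.
By the symmetry of the second derivative of the determinant,
\[H''(t)=\int w\tr(T_tQw)\,d\sigma
=\int\big(w^2\tr T_t-\ps{T_t\nabla w}{\nabla w}\big)\,d\sigma .\]
In a basis which diagonalises $Qh_t\geq0$, each entry of $T_t$ is a signed sum of
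entries of $Q\varphi$ multiplied by products of $m-2$ eigenvalues of $Qh_t$ with
distinct indices. Hence $|T_t|\leq C|Q\varphi|\det(I+Qh_t)$. As
$w^2+|\nabla w|^2=|Dw|^2\leq\Lambda^2$, we get
\[|H''(t)|\leq C\Lambda^2\int|Q\varphi|\,dS_{M_t},\qquad M_t=(1-t)K+tL+B .\]
The point of $\partial M_t$ with normal $v$ is $Dh(v)+tDw(v)+v$. For
$v\in\Sp\cap B(y,s)$ it stays in a ball of radius $Cs$. By monotonicity of the
surface area of convex sets, $S_{M_t}(B(y,s))\leq Cs^m$. It remains to integrate
\[|Q\varphi(v)|\leq Cs^{-m}\int_{\Sp\cap B(v,s)}\ \sup_{\Sp\cap B(y,s)}|Q\varphi|\;d\sigma(y)\]
with respect to $S_{M_t}(dv)$, and to use Fubini's theorem.\fin

We apply this to a regularised Green function. Fix a smooth $\chi\geq0$ with
$\chi(0)>0$ which vanishes on $[1,\infty)$. For $0<s\leq1/4$ let
$\phi_s(x,y)=c_s\,\chi(|x-y|^2/s^2)$, where $c_s$ is such that
$\int\phi_s(x,\cdot)\,d\sigma=1$. Set
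\[P_s\varphi(x)=\int\phi_s(x,z)\varphi(z)\,d\sigma(z),\qquad
G_s(x,y)=\int\phi_s(x,z)G(z,y)\,d\sigma(z).\]
Then $G_s$ is smooth, and $\LL G_s(x,\cdot)=(\mathrm{Id}-\Pi)\phi_s(x,\cdot)$.

\begin{lem}\label{lem:green}
For $i,j\leq2$, the bounds \eqref{eq:green} hold for $G_s$, uniformly in $s$,
with $|x-y|$ replaced by $s+|x-y|$.
\end{lem}

\Proof Infinitesimal rotations span the tangent spaces of $\Sp$. As $\phi_s$ is
rotation invariant, a derivative of $G_s$ in $x$ along such a field can be put
either on $\phi_s$ or on the first variable of $G$. For $|x-y|\geq2s$, put all of
them on $G$ and use \eqref{eq:green}.

For the other case fix $x$, and let $\varphi(y)$ be a derivative of order $i$ of
$G_s(x,y)$ in $x$. Putting one derivative on $G$ if $i\geq1$, and the others on
$\phi_s$, gives the bound for $j=0$ on $B(x,3s)$. Moreover
$\LL\varphi=O(s^{-m-i})$ and $\nabla\LL\varphi=O(s^{-m-i-1})$. The interior
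Schauder estimates on balls of radius $s$ give the bounds for $j=1,2$ on
$B(x,2s)$. When $m=2$ and $i=0$ we apply them to $\varphi-\varphi(x)$. This
function is $O(1)$ on $B(x,3s)$, because $|\nabla\varphi|\leq C/s$ by
\eqref{eq:green}, and subtracting the constant changes $\LL\varphi$ only by
$O(\log(1/s))$ in $C^1$.\fin

\begin{prop}\label{pro:rep}
Let $\Phi_s(x)=\int G_s(x,y)\,d(S_L-\mu)(y)$. If $\Lambda\leq s\leq1/4$, then
\[\|w-P_sw\|_\infty\leq s\Lambda,\quad
\|P_sw-\Phi_s\|_\infty\leq C\Lambda^2\log(1/s),\quad
\|\nabla(P_sw-\Phi_s)\|_\infty\leq C\Lambda^2/s .\]
\end{prop}

\Proof The first bound holds because $w$ is $\Lambda$-Lipschitz. Both Steiner
points are $0$, so $\Pi w=0$ and $\int w\,\LL G_s(x,\cdot)\,d\sigma=P_sw(x)$.
Apply Lemma \ref{lem:rem} to $G_s(x,\cdot)$ and to its first derivatives in $x$.
By Lemma \ref{lem:green}, the errors are at most
$C\Lambda^2\int(s+|x-y|)^{-m-i}d\sigma(y)$, with $i=0$ and $i=1$
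respectively.\fin

\subsection{Distance between points with the same normal}\label{sec:blow}

Proposition \ref{pro:rep} says nothing at scales smaller than $\Lambda$, so it
does not bound $\Lambda$ by itself. We reach these scales by a compactness
argument in the spirit of Avellaneda \& Lin \cite{AL}; see \cite{GHO} for a
variational large-scale theory in optimal transport.

Recall that the Monge--Amp\`ere measure of a convex function $u$ on $\R^m$ is
$\MA_u(E)=|\partial u(E)|$, and that it is vaguely continuous under locally
uniform convergence. The J\"orgens--Calabi--Pogorelov theorem, in the form due
to Caffarelli, states that a convex function $u:\R^m\to\R$ for which $\MA_u$ is
a positive multiple of the Lebesgue measure is a quadratic polynomial (see
\cite{CL} and \cite[Section 4.3]{Fig}).

\begin{prop}\label{pro:blow}
There are $r_0$ and $C$ with the following property. Let $0<r\leq r_0$. Assume
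that $S_L$ is $r$-matched to $K$, and that
$\|\Phi_s\|_\infty+\|\nabla\Phi_s\|_\infty\leq r$ for every $s\in[r,1/4]$ which
is a power of $2$. Then $\Lambda(L)\leq Cr$.
\end{prop}

\Proof Otherwise there are $L_j$ satisfying the assumptions with
$r=\eta_j\to0$, and such that $\Lambda_j=\Lambda(L_j)$ satisfies
$\eta_j/\Lambda_j\to0$. Write $w_j=h_{L_j}-h$. By Theorem \ref{thm:stab} and the
continuity of the Steiner point, $L_j\to K$. Since $h$ is differentiable on
$\R^d\setminus\{0\}$, the subgradients of $h_{L_j}$ converge to $Dh$ uniformly on
$\Sp$, that is $\Lambda_j\to0$.

Fix $M\geq1$, and apply Proposition \ref{pro:rep} with a power of $2$ in
$[M\Lambda_j,2M\Lambda_j]$. For $j$ large and $x,x'\in\Sp$ we obtain
\begin{equation}\label{eq:osc}
\|w_j\|_\infty=o(\Lambda_j),\qquad
|w_j(x)-w_j(x')|\leq4M\Lambda_j^2+C|x-x'|\,(\eta_j+\Lambda_j/M),
\end{equation}
where $C$ does not depend on $M$.

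Choose $v_j\in\Sp$ and $x_j\in\partial h_{L_j}(v_j)$ with
$|x_j-Dh(v_j)|=\Lambda_j$, and linear isometries $O_j:\R^m\to v_j^\perp$. For
$z\in\R^m$ set
\[u_j(z)=\Lambda_j^{-2}\big(h_{L_j}(v_j+\Lambda_jO_jz)-h_{L_j}(v_j)
-\Lambda_j\ps{Dh(v_j)}{O_jz}\big),\]
and define $q_j$ in the same way with $h$ in place of $h_{L_j}$. The function
$u_j-q_j$ is $1$-Lipschitz and vanishes at $0$. Along a subsequence, $v_j$ and
$O_j$ converge, $q_j$ tends to a positive definite quadratic form $q$, and $u_j$
tends to a convex function $u$, locally uniformly.

We claim that $\MA_u=\MA_q$. The subdifferential of $u_j$ at $z$ is a fixed
translate of $\Lambda_j^{-1}O_j^TF$, where $F$ is the face of $L_j$ with outer
normal $v_j+\Lambda_jO_jz$. The projection $O_j^T$ is injective on the union of
these faces, and its Jacobian at a point with unit normal $y$ is $\ps y{v_j}$.
Hence, for $\psi\in C^1_c(\R^m)$,
\[\int\psi\,d\MA_{u_j}=\int\psi_j\,dS_{L_j},\qquad
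\psi_j(y)=\frac{\ps y{v_j}_+}{\Lambda_j^m}\,
\psi\Big(\frac{O_j^Ty}{\Lambda_j\ps y{v_j}}\Big),\]
and likewise $\int\psi\,d\MA_{q_j}=\int\psi_j\,d\mu$. The function $\psi_j$ is
supported in a cap of radius $O(\Lambda_j)$, is $O(\Lambda_j^{-m})$, and has
Lipschitz constant $O(\Lambda_j^{-m-1})$. The Gauss map of $K$ is Lipschitz, so
in Definition \ref{def:match} the vector $V$ is within $C\eta_j$ of the normal at
$Y$, whose law $\mu$ has a bounded density. Therefore
$\int\psi_j\,d(S_{L_j}-\mu)=O(\eta_j/\Lambda_j)\to0$, which proves the claim.

So $u$ is a quadratic polynomial. As $u-q$ is Lipschitz and vanishes at $0$, we
have $u(z)-q(z)=\ps\zeta z$ for some $\zeta\in\R^m$. The vector
$\Lambda_j^{-1}O_j^T(x_j-Dh(v_j))$ belongs to $\partial u_j(0)$, so it tends to
$\zeta$. Since $\ps{x_j-Dh(v_j)}{v_j}=w_j(v_j)=o(\Lambda_j)$, we get
$|\zeta|=1$.

Now apply \eqref{eq:osc} to $x=v_j$ and to the direction $x'$ of
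$v_j+\Lambda_jO_jz$. We have $|x-x'|\leq\Lambda_j|z|$ and, by homogeneity,
$w_j(x')-w_j(x)=\Lambda_j^2(u_j-q_j)(z)+o(\Lambda_j^2)$. In the limit,
\[|\ps\zeta z|\leq4M+C|z|/M\qquad\text{for all }z\in\R^m\text{ and }M\geq1 .\]
For $z=M^2\zeta$ this reads $M\leq4+C$, a contradiction.\fin

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:clt}}

We apply Section \ref{sec:lin} to $L=K_n$, on the event of Lemma
\ref{lem:match}. ``With high probability'' means with probability tending to
$1$. Let $y_1,\dots,y_d$ be the coordinates of $y$, let $y_0=1$, and set
\[Z_s^k(x)=\int G_s(x,y)\,y_k\,d(\mu_n-\mu)(y),\qquad
b_s^k(x)=\int G_s(x,y)\,y_k\,d\mu(y).\]
By the definition of $\nu_n$,
\begin{equation}\label{eq:dec}
\Phi_s=Z_s^0-\sum_{k=1}^da_{n,k}\,(Z_s^k+b_s^k).
\end{equation}
By Lemma \ref{lem:green}, the $b_s^k$ are bounded in $C^1(\Sp)$ uniformly in $s$.

\subsubsection*{Upper bounds in 3) and 2)}

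We use Bernstein's inequality in the following form. If $|\psi|\leq H$ and
$\E(\psi(X)^2)\leq v$, then outside an event of probability $2n^{-2m-1}$,
\begin{equation}\label{eq:bern}
\Big|\int\psi\,d(\mu_n-\mu)\Big|\leq C\big(\sqrt{v\,\ell_n^m}+H\ell_n^m\big).
\end{equation}
Let $s\in[\ell_n,1/4]$. By Lemma \ref{lem:green}, $G_s(x,y)$ and
$\nabla_xG_s(x,y)$ are bounded by $C(s+|x-y|)^{1-m}$. For these functions we may
take $H=C\ell_n^{1-m}$, and $v=C\ell_n^{2-m}$ if $m\geq3$, $v=C\log n$ if $m=2$.
The bound \eqref{eq:bern} is then $C\ell_n'$. Take a union bound over $k$, over
the $O(\log n)$ powers of $2$ in $[\ell_n,1/4]$, and over $x$ in an
$n^{-2}$-net of $\Sp$ with $O(n^{2m})$ points. The first two derivatives of
$G_s$ in $x$ are $O(n)$, so the bound extends from the net to $\Sp$.

By \eqref{eq:dec} and Lemma \ref{lem:match}, the assumptions of Proposition
\ref{pro:blow} thus hold with high probability for $r=C\ell_n'$. Hence there is a
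constant $C_1\geq1$ such that, with high probability,
\[\Lambda(K_n)\leq s_n:=C_1\ell_n' .\]
This is the upper bound in 3). Proposition \ref{pro:rep} now gives, with high
probability,
\begin{equation}\label{eq:linear}
\|h_{K_n}-h-\Phi_{s_n}\|_\infty\leq C(\ell_n')^2\log n .
\end{equation}

If $m\geq4$, apply \eqref{eq:bern} to $G_{s_n}(x,y)y_k$, with $H=C\ell_n^{2-m}$
and $v=C\ell_n^{4-m}\log n$, on the same net. Since
$|a_n|\leq C\ell_n^{m/2}\leq C\ell_n^2$, we get
$\|\Phi_{s_n}\|_\infty\leq C\ell_n^2\sqrt{\log n}$ with high probability.
Together with \eqref{eq:linear}, this is the upper bound in 2).

\subsubsection*{Finite dimensional distributions in 1)}

Let $m\in\{2,3\}$. The right-hand side of \eqref{eq:linear} is $o(n^{-1/2})$, so
it suffices to prove that $\sqrt n\,\Phi_{s_n}$ converges to $\mathsf G$ in
$C(\Sp)$. With $\alpha=(m-1)/2$, Lemma \ref{lem:green} gives
\begin{equation}\label{eq:env}
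|G_s(x,y)|\leq C(s+|x-y|)^{-\alpha},\qquad
|\nabla_xG_s(x,y)|\leq C(s+|x-y|)^{-\alpha-1}.
\end{equation}
By dominated convergence, $G_{s_n}(x,\cdot)\to G(x,\cdot)$ in $L^2(\mu)$ for each
$x$. Moreover $\sqrt n\,a_n-n^{-1/2}\sum_i\Sigma^{-1}X_i\to0$ in probability.
From \eqref{eq:dec} and \eqref{eq:Gamma} we deduce that, for each $x$,
\[\sqrt n\,\Phi_{s_n}(x)-\frac1{\sqrt n}\sum_{i=1}^n\Gamma_x(X_i)\longrightarrow0
\quad\text{in probability.}\]
The central limit theorem gives the convergence of the finite dimensional
distributions.

\subsubsection*{Tightness in $C(\Sp)$}

The sequence $\sqrt n\,a_n$ is tight and the $b^k_{s_n}$ are bounded in $C^1$.
By \eqref{eq:dec} it is enough to prove that each $\sqrt n\,Z^k_{s_n}$ is tight.
Its variance at a fixed point is bounded. For $x,x'\in\Sp$ let
\[\psi(y)=\big(G_{s_n}(x,y)-G_{s_n}(x',y)\big)y_k,\qquad
t(y)=s_n+\min\{|x-y|,|x'-y|\}.\]
Use the second bound of \eqref{eq:env} if $|x-x'|\leq t(y)/2$, and the first one
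otherwise. In both cases
\[|\psi(y)|\leq C|x-x'|^{1/4}\,t(y)^{-\alpha-1/4}.\]
Now $\alpha+1/4<m/2$ and $s_n^{-m/2}\leq\sqrt n$ for large $n$. So
$\|\psi\|_{L^2(\mu)}$ and $n^{-1/2}\|\psi\|_\infty$ are both at most
$C|x-x'|^{1/4}$. For $q\geq2$, Rosenthal's inequality yields
\[\E\big|\sqrt n\,\big(Z^k_{s_n}(x)-Z^k_{s_n}(x')\big)\big|^q
\leq C_q\Big(\|\psi\|_{L^2(\mu)}^q
+\|\psi\|_{L^2(\mu)}^2\big(n^{-1/2}\|\psi\|_\infty\big)^{q-2}\Big)
\leq C_q|x-x'|^{q/4}.\]
Kolmogorov's criterion, with $q>4m$, gives tightness. This proves 1).

\subsubsection*{Lower bounds in 2) and 3)}

For $c_1$ small enough, $\Sp$ contains at least $cn/\log n$ disjoint caps of
radius $c_1\ell_n$, each of $\mu$-measure at most $(\log n)/(4n)$. Each of them
contains no $X_i$ with probability at least $n^{-1/2}$. These events are pairwise
negatively correlated, so the variance of the number of empty caps is at most
its mean, which tends to infinity. By Chebyshev's inequality, with high
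probability there is $v\in\Sp$ such that $|X_i-v|\geq c_1\ell_n$ for all
$i\leq n$.

Since $Qh$ is positive definite, for all $y\in\Sp$,
\[h(y)-\ps{Dh(v)}y\geq c_2|y-v|^2,\qquad|Dh(y)-Dh(v)|\geq c_2|y-v| .\]
By the first inequality, Lemma \ref{lem:empty} applies to $P=K_n$ and
$z=Dh(v)+c_2c_1^2\ell_n^2\,v$. It gives $\delta(K_n,K)\geq c\,\ell_n^2$. Finally,
a point of $\partial h_{K_n}(v)$ lies on a facet of $K_n$, with normal $X_i$
say. It is within $\Lambda(K_n)$ of both $Dh(v)$ and $Dh(X_i)$, so
$2\Lambda(K_n)\geq c_2c_1\ell_n$.\fin

\end{document}
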